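# Completeness of the Bethe Ansatz for the Massive Thirring Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The transfer matrix of the massive Thirring model on a ring is diagonalized directly in the continuum, for every particle number, coupling and twist. Outside an explicit exceptional set of couplings and twists, the Bethe vectors form an orthogonal basis and the spectrum is simple. On the exceptional set they are incomplete, but their limits form a basis. Hence the Hamiltonian always has pure point spectrum, and all conserved quantities generated by the $L$-matrix are obtained in closed form.

## 1. Introduction

This note solves the spectral problem of the massive Thirring model [1],

$$H=\int_0^M dx\,\{\phi^+(-i\sigma_3\partial_x+m\sigma_1)\phi+2g\,\phi_1^+\phi_2^+\phi_2\phi_1\},\qquad m>0, \tag{1}$$

in the Fock space over the empty state $|0\rangle$. A state of $N$ fermions is a function $\psi_{\mu_1\dots\mu_N}(x)$, $\mu_j=1,2$, on $\Delta_N=\{0<x_1<\dots<x_N<M\}$. These states form the space $\mathcal H_N=L^2(\Delta_N;(\mathbb C^2)^{\otimes N})$. Inside $\Delta_N$ the Hamiltonian and the momentum are

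$$H=\sum_j\big(-i\sigma_3^{(j)}\partial_j+m\sigma_1^{(j)}\big),\qquad P=-i\sum_j\partial_j. \tag{2}$$

Write $g=-2\cot c$ with $0<c<\pi$. With the usual symmetric prescription for the contact term [2], the interaction becomes a condition on the labels $\mu_j,\mu_{j+1}$:

$$\psi_{\dots12\dots}=q\,\psi_{\dots21\dots}\quad\text{at }x_j=x_{j+1},\qquad q=e^{2ic}. \tag{3}$$

We close the ring with a real twist $\theta$,

$$\psi_{\mu_2\dots\mu_N\mu_1}(x_2,\dots,x_N,M)=e^{2i\theta}\psi_{\mu_1\dots\mu_N}(0,x_2,\dots,x_N). \tag{4}$$

Periodic fermions have $e^{2i\theta}=(-1)^{N-1}$.

The Bethe wave functions of this model are classical [1,2], and the ansatz has recently been extended to a time-dependent mass [3]. Zhou and Schotte [4] found the $L$-matrix, showed that the transfer matrices commute, and extracted $H$ and $P$. They left the higher conserved quantities open. For the bosonic model on the line, Bhattacharyya [5] carried out the algebraic Bethe ansatz and computed the charges on Bethe states. There is also a lattice regularization [6]. These works construct eigenstates, but to our knowledge it has not been proved that they span $\mathcal H_N$.

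Completeness is known for the repulsive Bose gas [7], where the roots are real and minimize a convex function. It is also known for various finite lattices [8], where one can count dimensions. Neither approach carries over directly. Here the roots can be complex, $\mathcal H_N$ is infinite-dimensional and $H$ is unbounded on both sides. Even the free resolvent is not compact for $N\ge2$, so continuous spectrum has to be excluded as well.

We prove that the Bethe vectors are complete **if and only if** the parameters are not exceptional. Here *exceptional* means

$$q\text{ is a root of unity of order }\ell\le N\quad\text{and}\quad e^{2i\ell\theta}=1. \tag{5}$$

We also obtain an eigenbasis in the exceptional case. No string hypothesis is made, and multiple roots are allowed.

The algebraic tools are standard [9]. In addition we use the linear system that Belliard and Slavnov [10] derived for scalar products with a given Bethe eigenvector. We use it in the opposite direction, to show that every point of the spectrum obeys Baxter's equation.

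## 2. $L$-matrix

We first need the monodromy matrix as a well-defined operator. Let $\epsilon=e^{ic}$ and $\eta=\epsilon-\epsilon^{-1}$. For $w\in\mathbb C^*=\mathbb C\setminus\{0\}$ put

$$k(w)=\tfrac m2(w-w^{-1}),\qquad b(w)=(w,1)^T.$$

With Pauli matrices $\tau_3$, $\tau^+=e_{12}$, $\tau^-=e_{21}$ in the auxiliary space, the $L$-matrix consists of

$$L^0=-\tfrac i2k(w)\tau_3,\quad L^+_\mu=b_\mu(w)\tau^+,\quad L^-_\mu=\frac{m\sin c}{w}\,b_\mu(w)\tau^-,\quad U_1=U_2^{-1}=e^{-ic\tau_3}. \tag{6}$$

Regard $\psi$ as a function of a finite set $\omega$ of labelled points, and define

$$(T(w)\psi)(\omega)=\sum_{\omega=\omega_+\sqcup\omega_0}\int d\omega_-\;e^{(M-s_n)L^0}V_n\cdots e^{(s_2-s_1)L^0}V_1e^{s_1L^0}\,\psi(\omega_0\cup\omega_-). \tag{7}$$

The integral runs over the number, labels and ordered positions of the points of $\omega_-$. The points $s_1<\dots<s_n$ are those of all three sets. The matrix $V_i$ is $L^+_\mu$, $U_\mu$ or $L^-_\mu$ according as the point $s_i$, with label $\mu$, is created ($\omega_+$), kept ($\omega_0$) or annihilated ($\omega_-$). Kernels of this kind are familiar from quantum probability [11]. We write

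$$T(w)=\begin{pmatrix}A(w)&B(w)\\C(w)&D(w)\end{pmatrix},\qquad t(w)=e^{i\theta}A(w)+e^{-i\theta}D(w). \tag{8}$$

Iterating the normal-ordered equation of [4] with $w=-e^{-u}$ gives the diagonal entries $D$ and $(-1)^NA$. So for periodic fermions $t$ is, up to a phase, the supertrace used there. Our proofs rely only on (6) and (7).

Creations and annihilations alternate in (7), so only finitely many terms act on $\mathcal H_N$. By the Cauchy–Schwarz inequality,

$$\|T_{ij}(w)|_{\mathcal H_N}\|\le \text{const}\,(|w|+|w|^{-1})^{2N+1}e^{M|\operatorname{Im}k(w)|/2}. \tag{9}$$

In operator norm the entries are holomorphic in $w$ and jointly continuous in $(w,c)$. Taking the adjoint exchanges $\omega_+$ with $\omega_-$, which gives

$$A(w)^*=D(\bar w),\qquad B(w)^*=\frac{\bar w}{m\sin c}\,C(\bar w),\qquad t(w)^*=t(\bar w). \tag{10}$$

On $|0\rangle$ the operators $A$ and $D$ have the eigenvalues $a(w)=e^{-ik(w)M/2}$ and $d(w)=1/a(w)$.

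Let us verify the Yang–Baxter relation of [4] for these operators. In our gauge it reads

$$R\;T(w)\otimes T(z)=T(z)\otimes T(w)\;R. \tag{11}$$

Here $R$ multiplies $|11\rangle$ and $|22\rangle$ by $\rho=\epsilon z-\epsilon^{-1}w$, and acts on $|12\rangle,|21\rangle$ as

$$R_0=\begin{pmatrix}\eta z&z-w\\z-w&\eta w\end{pmatrix}.$$

Follow each point through the two factors, with $T(z)$ acting first. The product $T(w)\otimes T(z)$ again has the form (7), with

$$\begin{aligned}
\mathbf L^+_\mu&=L^+_\mu(w)\otimes1+U_\mu\otimes L^+_\mu(z),\\
\mathbf L^-_\mu&=L^-_\mu(w)\otimes U_\mu+1\otimes L^-_\mu(z),\qquad \mathbf U_\mu=U_\mu\otimes U_\mu,\\
\mathbf L^0&=L^0(w)\otimes1+1\otimes L^0(z)+\textstyle\sum_\mu L^-_\mu(w)\otimes L^+_\mu(z).
\end{aligned} \tag{12}$$

The last sum comes from points created by $T(z)$ and annihilated by $T(w)$. The integrals over these points form the Dyson series of $e^{s\mathbf L^0}$.

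It therefore suffices that $R$ exchanges $w$ and $z$ in each matrix of (12). For $\mathbf U_\mu$ this is clear. For $\mathbf L^\pm_\mu$ it amounts to the identities

$$R_0\binom{w}{\epsilon z}=\rho\binom{z}{\epsilon w},\qquad R_0\binom{\epsilon}{1}=\rho\binom{\epsilon}{1}$$

and their transposes. The corner entries of $\mathbf L^0$ are symmetric in $w,z$, and its middle block is

$$\frac{im(1+wz)}{4wz}\,l(w,z),\qquad l(w,z)=\begin{pmatrix}z-w&0\\-2\eta z&w-z\end{pmatrix}.$$

Multiplication gives $R_0\,l(w,z)=l(z,w)R_0$, which proves (11).

Put

$$f(w,z)=\frac{\epsilon w-\epsilon^{-1}z}{w-z},\qquad h(w,z)=\frac{\eta z}{w-z}.$$

By (11), each of $A$, $B$, $D$ is a commuting family, and

$$\begin{aligned}
A(w)B(z)&=f(w,z)B(z)A(w)-h(w,z)B(w)A(z),\\
D(w)B(z)&=f(z,w)B(z)D(w)+h(w,z)B(w)D(z),\\
(z-w)[A(z),D(w)]&=\eta\,\big(zB(w)C(z)-wB(z)C(w)\big).
\end{aligned} \tag{13}$$

The last line makes $[A(z),D(w)]$ symmetric in $z,w$, so $[t(w),t(z)]=0$.

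For $z=qw$, the vector $|12\rangle-\epsilon|21\rangle$ is annihilated by $\mathbf L^\pm_\mu$ and fixed by $\mathbf U_\mu$. It is an eigenvector of $\mathbf L^0$ with eigenvalue $\frac i2(k(qw)-k(w))$. This gives the quantum determinant

$$A(w)D(qw)-\epsilon B(w)C(qw)=a(w)d(qw). \tag{14}$$

## 3. Bethe vectors

Let $X(z)=B(z_1)\cdots B(z_N)|0\rangle$. The standard consequence [9] of (13) is

$$A(w)X(z)=a(w)\prod_jf(w,z_j)\,X(z)-\sum_jh(w,z_j)\,a(z_j)\prod_{i\ne j}f(z_j,z_i)\,X(z)\big|_{z_j\to w}. \tag{15}$$

The formula for $D$ has $d$ for $a$, $-h$ for $h$, and the arguments of $f$ interchanged.

To find the wave function, cut the interval into a left and a right part. Then $B=A_RB_L+B_RD_L$, and we have the two-site formula of Izergin and Korepin [9],

$$X(z)=\sum_{I\sqcup J}\prod_{i\in I}a_R(z_i)\prod_{j\in J}d_L(z_j)\prod_{i\in I,\,j\in J}f(z_i,z_j)\;X_L(z_I)\otimes X_R(z_J).$$

It follows from (15) by induction, because the terms with $h$ from $A_R$ and $D_L$ cancel in pairs. Cutting until each part contains one of the $x_j$, we obtain

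$$X(z)(x)=\prod_ja(z_j)\sum_{\pi\in S_N}\prod_{i<j}f(z_{\pi i},z_{\pi j})\bigotimes_{j=1}^N b(z_{\pi j})\,e^{ik(z_{\pi j})x_j}. \tag{16}$$

The poles at $z_i=z_j$ cancel. Being symmetric, (16) is holomorphic in $x$ and in the coefficients of $Q(w)=\prod_j(w-z_j)$, as long as $Q(0)\neq0$. We also denote it by $X[Q]$.

The function (16) satisfies (3). To see this, pair the permutations that differ by a neighbouring transposition and use

$$f(z,z')z+f(z',z)z'=\epsilon(z+z'),\qquad f(z,z')z'+f(z',z)z=\epsilon^{-1}(z+z').$$

Now introduce the commuting, formally symmetric differential operators

$$Z_j=\begin{pmatrix}-\frac{2i}{m}\partial_j&1\\1&0\end{pmatrix},\qquad Z_j^{-1}=\begin{pmatrix}0&1\\1&\frac{2i}m\partial_j\end{pmatrix},\qquad I_s=\sum_jZ_j^s\quad(s\in\mathbb Z), \tag{17}$$

where the matrices act on $\mu_j$. The plane wave $b(z)e^{ik(z)x_j}$ is an eigenfunction of $Z_j$ with eigenvalue $z$. Hence $I_s$ acts on $X[Q]$ as the number $I_s(Q)=\sum_j z_j^s$.

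If $q$ has finite order $\ell$, a set $\{y,qy,\dots,q^{\ell-1}y\}$ is called a *complete string*. We call $Q$ *regular* if its zeros contain no complete string. For irrational $c/\pi$ every $Q$ is regular. We claim that

$$X[Q]\ne0\iff Q\text{ is regular}. \tag{18}$$

The factor $f(z_i,z_j)$ vanishes for $z_j=qz_i$. If the zeros are distinct and contain a complete string, every term of (16) has such a factor. Multiple zeros follow by continuity.

Conversely, the zeros $z^*$ of a regular $Q$ can be ordered so that $z_j^*\neq qz_i^*$ for $i<j$. Take a polynomial $p_0$ that equals 1 at $z^*$ and vanishes to order $N^2$ at all other points of its $S_N$-orbit. Put

$$p(z)=p_0(z)\prod_{i<j,\;z_i^*=z_j^*}(z_i-z_j).$$

The component $2\dots2$ of $p(Z_1,\dots,Z_N)X(z)$ at $x=0$ is

$$\prod_j a(z_j)\sum_\pi p(z_\pi)\prod_{i<j}f(z_{\pi i},z_{\pi j}).$$

Let $z\to z^*$ along a generic line. The permutations that fix $z^*$ all give the same nonzero limit, and the others give zero. This proves (18).

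For a polynomial $p$ in one variable define

$$(Yp)(w)=\alpha(w)p(qw)+\alpha(w)^{-1}p(w/q),\qquad \alpha(w)=e^{i\theta}\epsilon^{-N}a(w).$$

A *Baxter polynomial* is a monic $Q$ of degree $N$, with $Q(0)\ne0$, such that

$$\Lambda(w)Q(w)=(YQ)(w) \tag{19}$$

for a function $\Lambda$ holomorphic on $\mathbb C^*$. For simple zeros this is equivalent to the Bethe equations

$$e^{ik(z_j)M}=e^{2i\theta}\prod_{i\ne j}\frac{\epsilon z_j-\epsilon^{-1}z_i}{\epsilon^{-1}z_j-\epsilon z_i}, \tag{20}$$

with denominators cleared. By a *Bethe vector* we mean $X[Q]$ for a regular Baxter polynomial $Q$.

For distinct $w_0,\dots,w_N$ let $\Pi(z)=\prod_i(z-w_i)$ and $Q_i(z)=\Pi(z)/(z-w_i)$. Then (15) and its partner combine to

$$t(w_j)X[Q_j]=\sum_{i=0}^N\frac{(YQ_j)(w_i)}{\Pi'(w_i)}\,X[Q_i]. \tag{21}$$

Taking $\Pi(z)=(z-w)Q(z)$, we can write this as

$$t(w)X[Q]=\frac1{2\pi i}\oint\frac{(YQ)(\zeta)}{(\zeta-w)Q(\zeta)}\,X\!\left[\frac{\Pi(z)-\Pi(\zeta)}{z-\zeta}\right]d\zeta,$$

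where the contour consists of small circles around the zeros of $\Pi$. By continuity this form also holds for multiple zeros. For a Baxter polynomial only the pole at $\zeta=w$ remains, so

$$t(w)X[Q]=\Lambda(w)X[Q].$$

The condition (4) follows in the same way. With the labels arranged as in (4), equation (16) gives

$$e^{i\theta}X[Q](0,x')-e^{-i\theta}X[Q](x',M)=\frac1{2\pi i}\oint\frac{(YQ)(\zeta)}{\eta\,\zeta\,Q(\zeta)}\;b(\zeta)\otimes X\!\left[\frac{Q(z)-Q(\zeta)}{z-\zeta}\right]\!(x')\,d\zeta,$$

with circles around the zeros of $Q$. This vanishes by (19).

A Bethe vector has momentum $\sum_j k(z_j)$. Translating all particles once around the ring and using (4), we get

$$\exp\Big(iM\sum_jk(z_j)\Big)=e^{2iN\theta}. \tag{22}$$

Finally, $\Lambda$ determines a regular $Q$. Since $\alpha^2$ is not a rational function, $\Lambda$ determines the ratio $Q(qw)/Q(w)$. If $Q(y)=Q(qy)=0$, then (19) forces $Q(q^jy)=0$ for all $j$. So for a regular Baxter polynomial

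$$Q(w)\text{ and }Q(qw)\text{ have no common zero}, \tag{23}$$

and the ratio determines $Q$.

Since $t(w)$ is self-adjoint for real $w$, different Bethe vectors are therefore orthogonal. Moreover $\Lambda$ is real on the real axis. Conjugating (19) then shows that $Q$ has real coefficients, as in Vladimirov's result for spin chains [12].

## 4. Completeness

Our main result consists of the following statements. They hold for all $N\ge1$, $m>0$, $M>0$, $0<c<\pi$ and real $\theta$.

**(I)** *If the parameters are not exceptional, the Bethe vectors form an orthogonal basis of $\mathcal H_N$. The joint eigenspaces of the $t(w)$ are one-dimensional and correspond bijectively to the regular Baxter polynomials.*

**(II)** *If the parameters are exceptional, the $t(w)$ have an infinite-dimensional joint eigenspace orthogonal to all Bethe vectors.*

**(III)** *In every case $\mathcal H_N$ has an orthonormal basis of joint eigenvectors of all $t(w)$ and all $I_s$. Each basis vector is smooth on $\overline{\Delta}_N$, satisfies (3) and (4), and has the eigenvalues $\Lambda$ and $I_s(Q)$ of a real Baxter polynomial $Q$. Each is a limit of normalized Bethe vectors as the coupling tends to $c$.*

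In this section we prove (I) for irrational $c/\pi$. The remaining cases follow in section 5.

### The vectors $X(z)$ span a dense subspace

Here the $z_j$ are arbitrary. We use induction on $N$, starting from $N=0$.

Let $\mathcal K$ be the orthogonal complement of all $X(z)$ in $\mathcal H_N$. By (10) and (15), $\mathcal K$ is invariant under $A(w)$ and $D(w)$. By (10) and the induction hypothesis, $C(w)\mathcal K=0$. If $\mathcal K\neq0$, it follows from (13) that $A$ and $D$ generate a commutative $C^*$-algebra on $\mathcal K$.

Let $\hat a(w)$ be the value of a character of this algebra on $A(w)/a(w)$. It is holomorphic, and (14) gives

$$\hat a(w)\,\overline{\hat a(\overline{qw})}=1. \tag{24}$$

A holomorphic function without zeros on $\mathbb C^*$, bounded by $\exp(\text{const}\,(|w|+|w|^{-1}))$, has the form

$$\text{const}\cdot w^ne^{\beta w+\gamma/w}. \tag{25}$$

This follows by removing the winding factor $w^n$ and applying the Borel–Carathéodory inequality to the two halves of the Laurent series of the logarithm.

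By (9) and (24), $\hat a$ has the form (25). On the real axis it is bounded by a power of $|w|+|w|^{-1}$, so $\beta$ and $\gamma$ are imaginary. Then (24) requires $n=0$ and $(1-q)\beta=(1-q^{-1})\gamma=0$. This holds for every character. Therefore $A(w)/a(w)$ is independent of $w$ on $\mathcal K$.

On the other hand, for $\chi\in C_c^\infty(\Delta_N)$ we have in norm

$$\frac{A(i\lambda)}{a(i\lambda)}\chi\to\epsilon^{N}\chi\quad(\lambda\to+\infty),\qquad \frac{A(i\lambda)}{a(i\lambda)}\chi\to\epsilon^{-N}\chi\quad(\lambda\to+0). \tag{26}$$

To prove this, put $w=i\lambda$ and $\kappa=\frac m2(\lambda+\lambda^{-1})$. A term of $A/a$ consists of disjoint hops from $x$ to $y>x$, each with the weight

$$m\sin c\begin{pmatrix}w&1\\1&w^{-1}\end{pmatrix}e^{-\kappa(y-x)}.$$

On the support of $\chi$ the particles keep a distance greater than some $\delta>0$ from each other and from the end points. Terms with a hop longer than $\delta$ are $O(\kappa^Ne^{-\kappa\delta})$.

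The remaining terms add up to a product of one-particle operators, each equal to $e^{-ic\sigma_3}$ plus a short hop. Since $\kappa e^{-\kappa(y-x)}$ is an approximate identity, the short hop converges strongly to $\operatorname{diag}(\eta,0)$ in the first limit and to $\operatorname{diag}(0,-\eta)$ in the second. Each factor thus tends to $\epsilon$ or to $\epsilon^{-1}$, which proves (26).

For $\Psi\in\mathcal K$ we conclude that $(\epsilon^N-\epsilon^{-N})\langle\Psi,\chi\rangle=0$ for all such $\chi$. Since $q^N\ne1$, we get $\mathcal K=0$.

### Every point of the spectrum obeys Baxter's equation

The $t(w)$ generate a commutative unital $C^*$-algebra on $\mathcal H_N$. Let $\Sigma$ be its spectrum and $E$ its spectral measure. A point of $\Sigma$ is determined by its value $\Lambda(w)$ on $t(w)$, which is holomorphic in $w$.

Put $W(z)=\prod_{i<j}(z_j-z_i)\,X(z)$. The $Q_j$ in (21) span the polynomials of degree at most $N$, and $Q_j(w_i)=\delta_{ij}\Pi'(w_i)$. So for every $p$ of degree at most $N$,

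$$\sum_{i=0}^N(-1)^i\big[p(w_i)\,t(w_i)-(Yp)(w_i)\big]\,W(w_0,\dots,\widehat{w_i},\dots,w_N)=0, \tag{27}$$

where the hat marks an omitted argument. This is the operator form of the system in [10].

Take $p=1,w,\dots,w^N$. The coefficients in (27) then form a square matrix with commuting entries. Its determinant $\mathbb D(w_0,\dots,w_N)$ annihilates $W(w_1,\dots,w_N)$ by Cramer's rule.

Suppose that $\mathbb D$ were nonzero at some $\Lambda\in\Sigma$ and some $(w_0,\dots,w_N)$. Then it would be bounded away from zero on a neighbourhood $O$ of $\Lambda$, for all nearby arguments. Hence $E(O)W$ would vanish on an open set, and by analyticity everywhere. The density just proved would give $E(O)=0$, which is impossible for a nonempty open subset of $\Sigma$.

So $\mathbb D$ vanishes identically. For each $\Lambda\in\Sigma$ put

$$\varphi_p=\Lambda p-Yp.$$

The functions $\varphi_1,\varphi_w,\dots,\varphi_{w^N}$ are then linearly dependent. In other words, (19) has a nonzero polynomial solution of degree at most $N$.

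### The spectrum is pure point

Write such a solution as $w^rS(w)$, with $S$ monic of degree $n$ and $S(0)\ne0$. Then $S$ is a Baxter polynomial for $n$ particles and the twist $\theta+c(2r+n-N)$, with the same $\Lambda$. By section 3, $\Lambda$ is the eigenvalue of the corresponding transfer matrix on the nonzero vector $X[S]\in\mathcal H_n$.

For fixed $(r,n)$, different $\Lambda$ give orthogonal vectors in a separable space. There are only finitely many pairs $(r,n)$. Hence $\Sigma$ is countable, and $\mathcal H_N$ is the orthogonal sum of the joint eigenspaces of the $t(w)$.

### Every eigenvector is a Bethe vector

Let $\Psi\ne0$ be a joint eigenvector with eigenvalue $\Lambda$. The function $F(z)=\langle\Psi,W(z)\rangle$ is holomorphic and antisymmetric. By density it is not identically zero. Equation (27) becomes

$$\varphi_p(w_0)F(w_1,\dots,w_N)=\sum_{i=1}^N(-1)^{i-1}\varphi_p(w_i)\,F(w_0,\dots,\widehat{w_i},\dots,w_N). \tag{28}$$

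We first exclude roots at $0$ and $\infty$. By (16), $F$ depends on any one of its arguments $w$ as

$$a(w)\sum_{j=0}^Nw^j\int_0^MF_j(x)\,e^{ik(w)x}dx,\qquad F_j\in L^1.$$

By the Riemann–Lebesgue lemma this is $o(w^N)$ as $w\to+\infty$ and $o(1)$ as $w\to+0$. Fixing $w_1,\dots,w_N$ in (28) with $F\ne0$, we see that every $\varphi_p$ obeys the same estimates.

Now compute $\Lambda$ from any solution $w^rS$ as above. For real $w$ this gives

$$\begin{aligned}
w^{-N}\varphi_{w^N}(w)&=2\operatorname{Re}\big[\alpha(w)(q^{r+n}-q^N)\big]+o(1)&&(w\to+\infty),\\
\varphi_1(w)&=2\operatorname{Re}\big[\alpha(w)(q^r-1)\big]+o(1)&&(w\to+0).
\end{aligned}$$

In both limits $\alpha(w)$ runs around the unit circle infinitely often. Hence $q^{r+n}=q^N$ and $q^r=1$, that is, $r=0$ and $n=N$.

So the solution is a Baxter polynomial $Q$. It is unique, since the difference of two monic solutions would have lower degree. By (18), $X[Q]$ is a nonzero vector in the eigenspace of $\Psi$.

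It remains to show that this eigenspace is one-dimensional. The $\varphi_p$ span a space of dimension $N$. Choose points $y_1,\dots,y_N$ and a basis $\varphi^{(i)}$ of this space with $\varphi^{(i)}(y_j)=\delta_{ij}$. We claim that $F(y_1,\dots,y_N)=0$ implies $F\equiv0$.

Use induction on the number of arguments of $F$ outside $\{y_1,\dots,y_N\}$. If there is none, the claim follows from antisymmetry. Otherwise some $y_i$ is missing from the arguments, and we apply (28) with $\varphi^{(i)}$ and $w_0=y_i$. The left side is $F(w_1,\dots,w_N)$. Each term on the right with a nonzero coefficient has one outside argument fewer, so it vanishes.

Thus the single number $F(y_1,\dots,y_N)$ determines $F$, and hence $\Psi$. This proves (I) for irrational $c/\pi$.

## 5. Roots of unity

### Limits of Bethe bases

Let $(c_n,\theta_n)\to(c,\theta)$, and suppose that the Bethe vectors form a basis for each $n$. We show that along a subsequence they converge to a basis as in (III).

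Define the height

$$\operatorname{ht}Q=\sum_{0<|s|\le N}|I_s(Q)|^2.$$

By Newton's identities, a bound $\operatorname{ht}Q\le\Gamma$ confines the zeros of $Q$ to a compact subset of $\mathbb C^*$. By (16), the function $\psi=X[Q]$ satisfies

$$\prod_{i=1}^N\big(-i\partial_j-k(z_i)\big)\psi=0,\qquad j=1,\dots,N. \tag{29}$$

A solution of (29) is entire and is determined by $(2N)^N$ Taylor coefficients. It depends continuously on these coefficients and on $Q$, in the topology of $C^\infty(\overline\Delta_N)$. Its norm vanishes only if all the coefficients vanish.

Therefore the pairs $(Q,\psi)$ with $\operatorname{ht}Q\le\Gamma$, $\|\psi\|=1$ and (29) form a compact set, which does not depend on $c$ or $\theta$. An orthonormal system in this set has at most $\nu(\Gamma)<\infty$ members.

For each $n$, number the normalized Bethe vectors $\Psi_i^{(n)}$ by increasing height. Pass to a diagonal subsequence such that, for each $i$, either the height tends to infinity or $(Q_i^{(n)},\Psi_i^{(n)})$ converges.

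The limits $\Psi_i$ are orthonormal, satisfy (3) and (4), and are eigenfunctions of the $I_s$. By norm continuity of $t$, they are eigenvectors of $t(w)$, and the eigenvalues converge locally uniformly in $w$. So the limit polynomials are real Baxter polynomials.

No states are lost in the limit. For $\chi\in C_c^\infty(\Delta_N)$, integration by parts and Parseval's identity give

$$\sum_i\operatorname{ht}Q_i^{(n)}\,|\langle\Psi_i^{(n)},\chi\rangle|^2=\sum_{0<|s|\le N}\|I_s\chi\|^2=:K_\chi,$$

and $K_\chi$ does not depend on $n$. The vectors of height at most $\Gamma$ therefore carry at least $\|\chi\|^2-K_\chi/\Gamma$ of the squared norm of $\chi$.

All these vectors have $i\le\nu(\Gamma)$, so the inequality passes to the limit. Letting $\Gamma\to\infty$ gives $\sum_i|\langle\Psi_i,\chi\rangle|^2=\|\chi\|^2$, and the $\Psi_i$ are complete. Choosing $c_n/\pi$ irrational proves (III).

### The non-exceptional case

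If a limit polynomial $Q$ is regular, then (18) and continuity show that the limit vector is $X[Q]/\|X[Q]\|$. So (I) follows once all limit polynomials are regular. Let $q$ have order $\ell$. If $\ell>N$ there is nothing to prove, so assume $2\le\ell\le N$. We will use the identity $\sum_{j=0}^{\ell-1}k(q^jw)=0$.

First let $\theta/\pi$ be irrational, and approach $c$ through irrational multiples of $\pi$. A limit $Q$ satisfies (22). Removing all complete strings from it leaves a regular Baxter polynomial for some number $N'\le N$ of particles. The twist is the same, because $\epsilon^\ell=\pm1$, and the total momentum is unchanged.

Applying (22) to both polynomials gives $e^{2i(N-N')\theta}=1$. Hence $N'=N$, and (I) holds for these twists.

Now let $\theta$ be any twist with $e^{2i\ell\theta}\ne1$. Keep $c$ fixed and approach $\theta$ through irrational multiples of $\pi$. Equation (19) can be written as

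$$\vec Q(qw)=\begin{pmatrix}\Lambda/\alpha&-\alpha^{-2}\\1&0\end{pmatrix}\vec Q(w),\qquad \vec Q(w)=\binom{Q(w)}{Q(w/q)}.$$

The product $\mathbb M(w)$ of $\ell$ consecutive steps satisfies

$$\mathbb M(w)\vec Q(w)=\vec Q(w),\qquad \det\mathbb M(w)=e^{-2i\ell\theta}.$$

Suppose that a limit of regular polynomials $Q^{(n)}$ had zeros at $y$ and $y/q$. Then there are points $y_n,y_n'\to y$ with $Q^{(n)}(y_n)=0$ and $Q^{(n)}(y_n'/q)=0$.

By (23), $\mathbb M^{(n)}(y_n)$ fixes $(0,1)^T$ and $\mathbb M^{(n)}(y_n')$ fixes $(1,0)^T$. In the limit $\mathbb M(y)$ is the identity, which contradicts the value of its determinant. This completes the proof of (I).

### The exceptional case

Assume (5). To prove (II) we adapt the treatment of complete strings developed for the six-vertex model by Fabricius and McCoy and by Baxter [13].

We first need a Baxter polynomial $S$ for $N-\ell$ particles with distinct positive zeros. If $N=\ell$, take $S=1$. Otherwise note that for positive $z_j$ the equations (20) follow from

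$$Mk(z_j)=2\pi Nj+2\theta+2\sum_{i\ne j}\arg(\epsilon z_j-\epsilon^{-1}z_i),\qquad 0<\arg<\pi.$$

Since $k:(0,\infty)\to\mathbb R$ is a homeomorphism, Brouwer's theorem gives a solution. The terms $2\pi Nj$ keep the $z_j$ distinct. Put $\Lambda=YS/S$, with the $N$-particle operator $Y$. This function is holomorphic because $\epsilon^\ell=\pm1$.

By (5) there is an integer $r$ with $q^r=q^Ne^{-2i\theta}$. The function

$$v(w)=w^r\exp\Big[\frac{imM}2\Big(\frac{w}{1-q^{-1}}-\frac{w^{-1}}{1-q}\Big)\Big]$$

then satisfies $v(w/q)=\alpha(w)^2v(w)$. Consider

$$G(w)=\sum_{j=0}^{\ell-1}\frac{v(q^jw)}{S(q^jw)S(q^{j+1}w)}.$$

This function has infinitely many zeros. Otherwise, by (25), it would be a rational function times a single exponential. That is impossible, since it contains $\ell\ge2$ different exponentials, and these are linearly independent over the rational functions.

Choose a zero $y$ of $G$ whose string avoids the zeros of $S$. Since $G(y)=0$, interpolation gives a polynomial $p$ of degree less than $\ell$ with

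$$\frac{p(qw)}{S(qw)}-\frac{p(w)}{S(w)}=\frac{v(w)}{S(w)S(qw)}\qquad\text{for all }w=q^jy. \tag{30}$$

At these points

$$S(w)\varphi_p(w)=-\alpha(w)v(w)+\alpha(w)^{-1}v(w/q)=0.$$

Now put $Q_\xi=(w^\ell-y^\ell)S+\xi p$. By (18), $X[Q_\xi]=\xi X'+O(\xi^2)$ for some vector $X'$. Also $YQ_\xi=\Lambda Q_\xi-\xi\varphi_p$.

Apply (21) to $t(w)X[Q_\xi]$. The term in which a zero $z_j$ is replaced by $w$ carries the factor $\xi\varphi_p(z_j)$. If $z_j$ belongs to the string at $\xi=0$, this factor is $O(\xi^2)$. If it does not, the vector in that term still contains the string at $\xi=0$ and is $O(\xi)$. Comparing terms of first order gives

$$t(w)X'=\Lambda(w)X'.$$

The vector $X'$ is nonzero. At $\xi=0$ all coefficients in (16) vanish, and the plane waves are linearly independent. For the ordering $q^{\ell-1}y,\dots,qy,y$, followed by the zeros of $S$, the only vanishing factor is $f(y/q,y)$. On the string,

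$$\frac{d\ln z_j}{d\xi}=-\frac{p(z_j)}{\ell y^\ell S(z_j)}.$$

By (30) this takes different values at $y/q$ and $y$. So that factor vanishes to first order only, and $X'\neq0$.

The differential operator $I_\ell$ acts on $X'$ as $\ell y^\ell+I_\ell(S)$. The infinitely many choices of $y$ therefore give infinitely many independent vectors, all with the same $\Lambda$.

This $\Lambda$ determines the rational function $S(qw)/S(w)$, which has degree less than $N$. By (23) it is not the eigenvalue of any Bethe vector. This proves (II).

## 6. Hamiltonian, momentum and higher charges

Comparing (2) with (17) gives

$$H=\tfrac m2(I_1+I_{-1}),\qquad P=\tfrac m2(I_1-I_{-1}).$$

Take as their domain all smooth functions on $\overline\Delta_N$ that satisfy (3) and (4). Both operators are symmetric there. Indeed, the boundary term of $H$ at $x_j=x_{j+1}$ is proportional to

$$\bar\chi_{\dots12\dots}\psi_{\dots12\dots}-\bar\chi_{\dots21\dots}\psi_{\dots21\dots},$$

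which vanishes by (3). The operator $P$ has no boundary term on these faces. For both operators, the terms at $x_1=0$ and $x_N=M$ cancel by (4).

By (III) the domain contains an orthonormal basis of eigenvectors. Hence, for every coupling and twist, $H$ and $P$ are essentially self-adjoint and have pure point spectrum. The energies are $\frac m2\sum_j(z_j+z_j^{-1})$. In the same way all $I_s$ are essentially self-adjoint on the span of the basis, and their closures commute strongly with each other and with $t(w)$.

On the positive imaginary axis the second term of $YQ$ is exponentially small relative to the first as $w\to0$ or $w\to\infty$. On each basis vector, (19) therefore gives the full asymptotic series

$$\ln\frac{e^{-i\theta}\,t(w)}{a(w)}\;\sim\;\pm icN+\sum_{s\ge1}\frac{1-q^{\mp s}}{s}\,w^{\mp s}\,I_{\pm s}. \tag{31}$$

The upper signs hold for $w\to i\infty$ and the lower signs for $w\to i0$. The series on the negative imaginary axis follow from (10).

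The coefficients $C_{\pm s}$ of [4] are linear combinations of the coefficients of these series. For every $s\ge1$ they are thus multiples of the differential operators $I_{\mp s}$ in (17). The eigenvalues are power sums, as found on the line in [5]. By (III) they now determine the operators on all of $\mathcal H_N$.

For non-exceptional parameters this list of charges is complete. The values of $I_1,\dots,I_N$ determine $Q$. By (I), every bounded operator on $\mathcal H_N$ that commutes with all $t(w)$ is therefore a function of these $N$ charges.

## 7. Conclusion

The commuting transfer matrices of the massive Thirring model generate a maximal abelian algebra on $\mathcal H_N$, with the Bethe vectors as eigenbasis, exactly when (5) fails. When (5) holds there is an infinite degeneracy, and limits of Bethe vectors supply the missing states. The main step is to derive Baxter's equation for the whole spectrum, including a possible continuous part. Separability of the Hilbert space then takes the place of the counting arguments used on a lattice.

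All statements concern a finite, arbitrary number of bare particles on a finite ring. The filling of the Dirac sea and the mass renormalization are not treated, and we have not classified the patterns formed by the complex roots.
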